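\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}

\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathscr O}
\newcommand{\F}{\mathscr F}
\newcommand{\oo}[1]{\O^{(#1)}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Conclusion}[Theorem]{Conclusion}

\title[Clones on the unit interval]{Clones on the unit interval:\\
Kolmogorov's theorem without addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which continuous operations on an interval generate, together with
the unary ones, all continuous operations. Kolmogorov's solution of
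Hilbert's 13th problem says that addition does. We show that addition can be
replaced by \emph{any} continuous operation $*$ which is strictly monotone
in each variable: every continuous function on $[0,1]^n$ is an exact
superposition of $*$ and homeomorphisms of the line, by a term which depends
only on~$n$.

This yields a completeness criterion in the style of S\l upecki and Gavrilov.
A monotone binary operation can replace addition iff it is not locally unary
on a dense open set, and this single obstruction defines a precomplete clone.

Without monotonicity there are further obstructions. The generic continuous
function cannot replace addition, and at least three precomplete clones
contain all unary functions.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Definition}
Let $I=[0,1]$. We write $\oo n$ for the set of \emph{continuous} maps
$I^n\to I$, and $\O$ for the union of these sets. A \emph{clone} is a subset
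of $\O$ which is closed under composition and includes the projections.
The maximal proper subclones of $\O$ are called \emph{precomplete}.

For $\F\subseteq\O$, let $cl(\F)$ be the clone generated by $\F\cup\oo1$.
We call $\F$ \emph{complete} if $cl(\F)=\O$.
\end{Definition}

These notions make sense on every topological space $X$, and the basic
problem is always to decide which sets of operations are complete.

For {\bf discrete} $X$ much is known. If $X$ is finite with at least three
elements, an operation is complete iff it is onto and not essentially unary
(S\l upecki \cite{Sl}). From five elements on, the permutations can do the
work of all unary functions (Salomaa \cite{Sa}). If $X$ is countably
infinite, there are exactly two obstructions to completeness, that is, two
precomplete clones above the unary functions (Gavrilov \cite{Ga}). Goldstern
and Shelah \cite{GS} extended this to weakly compact cardinals, and found
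$2^{2^\lambda}$ obstructions when $\lambda=|X|$ is the successor of an
uncountable regular cardinal. See \cite{GP} for a survey.

We take up the question of \cite{GS} for the {\bf interval}. (For earlier
work on clones of continuous maps see \cite{MN,ST}.) Here even the existence
of a complete binary operation is a deep fact, since it settles the
continuous form of Hilbert's 13th problem. Following Arnold \cite{Ar},
Kolmogorov \cite{Ko} proved that every continuous $f:I^n\to\R$ has the form
$$ f(x_1,\dots,x_n)=\sum_{q=0}^{2n}
   g_q\bigl(\varphi_{q1}(x_1)+\dots+\varphi_{qn}(x_n)\bigr) $$
with continuous $g_q,\varphi_{qi}$. Hence $(x+y)/2$ is complete.

This theorem has been reproved \cite{He,Ka}, and extended to compact metric
spaces \cite{Os,St} and to unbounded domains \cite{FG,La}; see also
\cite{Mo}. All the proofs known to us rely on the linear structure of $\R$.
Typically one removes a fixed fraction of the error, repeats, and sums a
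geometric series. Associative strictly increasing operations give nothing
new, as they are addition in another scale \cite{Ac}. But a general strictly
increasing operation need not satisfy any useful identity, and its partial
derivatives may vanish almost everywhere. Our main result is that this does
not matter.

\begin{Theorem}\label{thm.main}
For each $n$ there is a term $\tau_n$, built from $x_1,\dots,x_n$, one binary
symbol $*$ and unary symbols, with the following property.

Let $*:\R^2\to\R$ be continuous and strictly increasing in each variable, and
let $f:I^n\to\R$ be continuous. Then the unary symbols can be interpreted by
homeomorphisms of $\R$ in such a way that $\tau_n=f$ on $I^n$.
\end{Theorem}

Operations which are strictly decreasing in a variable reduce to this case
by a change of sign. In section \ref{sec.main} we prove the theorem with
continuous unary functions, and in section \ref{sec.homeo} we pass to
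homeomorphisms, in analogy with Salomaa's theorem. Kolmogorov's theorem is not
used, so we also obtain a new solution of Hilbert's problem.

The following ideas are borrowed. The shifted systems of small cubes are
Kolmogorov's. Baire category was used by Hedberg \cite{He} and Kahane
\cite{Ka} to find his inner functions; we apply it to all the unary functions
at once, and finish with the argument of Pettis' lemma \cite{Pe}. For
addition, the passage to homeomorphisms follows from Bari's theorem \cite{Ba}
that each continuous function on $I$ is a sum of three superpositions of
absolutely continuous functions. The main new device is the ``mask'' of
lemma~\ref{lem.mask}, which makes the geometric series unnecessary.

\begin{Definition}
Let $F\in\oo2$. We say that $F$ is \emph{unary on} a rectangle if it depends
on at most one variable there. $F$ is \emph{densely unary} if every rectangle
contains a rectangle on which $F$ is unary, and \emph{nowhere unary} if it is
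unary on no rectangle. Let $T$ be the set of densely unary functions.

$F$ is \emph{densely monotone} if every rectangle contains a rectangle on
which $F$ is weakly monotone in each variable (in one direction for each
variable).
\end{Definition}

The set $T$ is modelled on one of Gavrilov's two classes; the name is from
\cite{GP}. All separately monotone, all $C^1$, all convex and all
semialgebraic functions in $\oo2$ are densely monotone (see
\ref{ex.monotone}). In section \ref{sec.dense} we solve the completeness
problem for such operations. The clone $\Pol T$ is defined in
\ref{fact.pol}.

\begin{Theorem}\label{thm.crit}
\begin{enumerate}
\item A set $\F\subseteq\oo2$ of densely monotone operations is complete iff
$\F\not\subseteq T$.
\item $\Pol T$ is a precomplete clone which contains $\oo1$.
\end{enumerate}
\end{Theorem}

Section \ref{sec.wild} shows that monotonicity cannot simply be dropped.

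\begin{Theorem}\label{thm.three}
There is a comeager set of nowhere unary functions in $\oo2$ which, even
taken together, are not complete. At least three precomplete clones
contain~$\oo1$.
\end{Theorem}

We do not know whether there are exactly three, and the completeness problem
for arbitrary continuous operations remains open. An appendix collects the
facts about category that we use.

\begin{Notation}
Rectangles have sides of positive length, parallel to the axes. For compact
$K$, the space $C(K)$ of continuous real functions carries the supremum norm.
$C(\R)$ carries the topology of uniform convergence on compact sets. To
\emph{change a function by at most $\eps$} means to replace it by a continuous
function which differs from it by at most $\eps$ everywhere.

In sections \ref{sec.main} and \ref{sec.homeo} we fix an operation $*$ as in
theorem \ref{thm.main}, and write
$$ [a_0,\dots,a_k]=a_0*(a_1*(\cdots*a_k)),\qquad [a]=a .$$
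This is continuous and strictly increasing in each $a_i$.
\end{Notation}

\begin{Fact}\label{fact.pol}
For $H\subseteq\oo2$ let $\Pol H$ be the set of all $f\in\O$ such that
$f(u_1,\dots,u_k)\in H$ for all $u_1,\dots,u_k\in H$. This is a clone. If
$H$ contains the two projections, then $\oo2\cap\Pol H\subseteq H$.
\end{Fact}

\begin{Fact}\label{fact.basic}
Let $K$ be a compact metric space.
\begin{enumerate}
\item Let $g\in C(\R)$, let $E\subseteq\R$ be compact, and let
$\gamma\in C(E)$ satisfy $|\gamma-g|\le\eps$ on $E$. Then $g$ can be changed
by at most $\eps$ so that it extends $\gamma$.
\item Let $\Theta:K\times[a,b]\to\R$ be continuous and strictly increasing in
the last variable, and let $f\in C(K)$ satisfy
$\Theta(p,a)<f(p)<\Theta(p,b)$ for all $p$. Then the equation
$\Theta(p,t(p))=f(p)$ has a unique solution $t$. It lies in $C(K)$, and it
depends continuously on $\Theta$ and $f$.
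\end{enumerate}
\end{Fact}

Part (1) is Tietze's theorem applied to $\gamma-g$. Part (2) follows from the
intermediate value theorem and compactness.

\section{Kolmogorov's theorem without addition}\label{sec.main}

Fix $n\ge1$ and let $K=I^n$. Interiors are taken relative to $K$.

\begin{Definition}
A \emph{grid} is a set $Q=S^n$, where $S\subseteq I$ is a finite union of
disjoint closed intervals (possibly points). Its \emph{cells} are its
connected components. Its \emph{mesh} is the largest length of a component of
$S$. A function \emph{separates} $Q$ if it is constant on each cell and takes
different values on different cells.
\end{Definition}

\begin{Fact}\label{fact.grids}
For all $m$ and $\delta>0$ there are $m$ grids of mesh $<\delta$ such that
each point of $K$ lies in the interior of all but at most $n$ of them.
\end{Fact}

\begin{proof}
Take $m$ disjoint finite subsets of $(0,1)$, each cutting $I$ into pieces
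shorter than $\delta$. Surround their points by short open intervals with
disjoint closures. Obtain $S_j$ by removing from $I$ the intervals around the
$j$-th set. Each of the $n$ coordinates of a point is interior to all but at
most one of the $S_j$.
\end{proof}

\begin{Definition}\label{def.flex}
A \emph{family} is a continuous map $\Psi:P\to C(K)$, where $P$ is a nonempty
Polish space. A term in $x_1,\dots,x_n$, $*$ and $k$ unary symbols defines a
family with $P=C(\R)^k$.

We call $\Psi$ \emph{flexible} if for every nonempty open $B\subseteq P$ there
is $\delta>0$ such that for every grid $Q$ of mesh $<\delta$ there are $\eta>0$
and a continuous $\Theta:K\times[0,\eta]\to\R$ satisfying:
\begin{enumerate}
\item $\Theta(p,\cdot)$ is strictly increasing for every $p\in Q$.
\item If $t:K\to[0,\eta]$ is continuous and vanishes outside $Q$, then the
function $p\mapsto\Theta(p,t(p))$ lies in the closure of $\Psi[B]$.
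\end{enumerate}
\end{Definition}

Note that (2) asks for approximation on all of $K$, including the gaps
between the cells.

\begin{MainLemma}\label{lem.main}
There is a term, depending only on $n$, which defines a flexible family.
\end{MainLemma}

We postpone the proof, and first explain why flexibility gives exact
representations.

\begin{Lemma}\label{lem.use}
Let $\Psi:P\to C(K)$ be flexible, and let $P_0\subseteq P$ be a dense
$G_\delta$. Then for every $f\in C(K)$ there are $u_i,v_i\in\Psi[P_0]$, a
number $r\in(0,1]$ and an increasing affine map $\ell$ with
$$ f(p)=\ell\bigl([u_0(rp),\dots,u_n(rp)]*[v_0(rp),\dots,v_n(rp)]\bigr)
   \qquad\text{for all }p\in K.$$
\end{Lemma}

\begin{proof}
Define a family $\Phi$ on $P^{n+1}$ by
$\Phi(b_0,\dots,b_n)=[\Psi(b_0),\dots,\Psi(b_n)]$.

\emph{Step 1: the image under $\Phi$ of a nonempty open set is somewhere
dense.} It suffices to consider a product $B=B_0\times\dots\times B_n$.
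By \ref{fact.grids} there are grids $Q_0,\dots,Q_n$ whose interiors cover $K$,
with mesh so small that \ref{def.flex} applies to each pair $B_i,Q_i$. We get
functions $\Theta_i$, and may assume that $\eta$ is the same for all $i$.
Let $\chi_i:K\to I$ be continuous, and positive exactly on the interior of
$Q_i$. For $0\le t\le\eta$ put
$$ \Theta(p,t)=\bigl[\Theta_0(p,t\chi_0(p)),\dots,
                     \Theta_n(p,t\chi_n(p))\bigr].$$
For fixed $p$ each entry is constant or strictly increasing in $t$, and at
least one is strictly increasing. So $\Theta(p,\cdot)$ is strictly increasing
for \emph{every} $p\in K$. The functions $w$ with
$\Theta(\cdot,0)<w<\Theta(\cdot,\eta)$ form a nonempty open subset of $C(K)$.
By \ref{fact.basic}(2), each of them has the form $\Theta(p,t(p))$ with $t$
continuous. Applying \ref{def.flex}(2) to the functions $t\chi_i$, we see
that $w$ is in the closure of $\Phi[B]$.

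By fact \ref{fact.image}, the set $G=\Phi[P_0^{n+1}]$ is therefore comeager in
some open ball $D\subseteq C(K)$, say with center $e$ and radius $\rho$.

\emph{Step 2: $G*G=\{u*v:u,v\in G\}$ has an interior point.} Let $w\in C(K)$
be any function with $e*(e-\rho)<w<e*(e+\rho)$. Consider the open sets
\begin{align*}
 U&=\{u\in D:\ u*(e-\rho)<w<u*(e+\rho)\},\\
 V&=\{v\in D:\ (e-\rho)*v<w<(e+\rho)*v\}.
\end{align*}
We have $e\in U$, and by \ref{fact.basic}(2) the equation $u*v=w$ defines a
homeomorphism between $U$ and $V$. As $G$ is comeager in both sets, some
$u\in G$ corresponds to some $v\in G$. So $w\in G*G$.

\emph{Step 3.} The interior of $G*G$ contains a function $w_0$ which has a
constant value $a$ on some cube $[0,r]^n$, because such functions are dense.
Extend $f$ to a bounded continuous function on $\R^n$. For small $\eps>0$ the
function $w(p)=w_0(p)+\eps f(p/r)$ is in $G*G$, and
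$f(p)=(w(rp)-a)/\eps$ for $p\in K$.
\end{proof}

\begin{Conclusion}\label{concl.weak}
Theorem \ref{thm.main} holds with ``continuous functions'' in place of
``homeomorphisms''.
\end{Conclusion}

The rest of this section is devoted to the main lemma. We first construct a
term which can be controlled on the cells of a grid, at the price of small
uncontrolled changes in the gaps. Then we erase these changes.

\begin{Fact}\label{fact.sep}
Let $Q=S^n$ be a grid, and let $\varphi_1,\dots,\varphi_n\in C(\R)$ have
oscillation $<\eps$ on each component of $S$. Then the $\varphi_k$ can be
changed by at most $\eps$ so that they are constant on each component, and
$[\varphi_1(x_1),\dots,\varphi_n(x_n)]$ separates $Q$.
\end{Fact}

\begin{proof}
We need one constant for each $k$ and each component. By
\ref{fact.basic}(1), a nonempty open set of such tuples of constants is
available. Given two cells, some constant enters the value on the first cell,
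strictly monotonically, and does not enter the value on the second. So the
tuples which make the two values equal form a closed nowhere dense set. We
avoid these finitely many sets.
\end{proof}

\begin{Lemma}\label{lem.step}
Let $\sigma$ be the term $g([\varphi_1(x_1),\dots,\varphi_n(x_n)])$, and let
$B$ be a neighborhood of a parameter $b=(g,\varphi_1,\dots,\varphi_n)$. Then
there is $\delta>0$ with the following property.

Let $Q$ be a grid of mesh $<\delta$, and for each cell $c$ let $a_c$ be within
$\delta$ of some value of $\sigma(b)$ on $c$. Then there is $b'\in B$ such that
$\sigma(b')=a_c$ on $c$, for all $c$.
\end{Lemma}

\begin{proof}
Choose $\rho>0$ so that changes by at most $2\rho$ do not lead out of $B$. If
$\delta\le\rho$ is small enough, then \ref{fact.sep} makes the bracket
separate $Q$, while the $\varphi_k$ and $\sigma(b)$ change by at most $\rho$.
Now use \ref{fact.basic}(1) to give $g$ the required finitely many values.
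\end{proof}

Near any point, $*$ can imitate the lattice operations:

\begin{Lemma}\label{lem.max}
Let $a_0,\dots,a_n\in\R$ and $\eps>0$. There are continuous functions
$\alpha:I\to[0,\eps]$ and $\gamma:\R\to I$ such that
$$ \Bigl|\gamma\bigl([a_0+\alpha(t_0),\dots,a_n+\alpha(t_n)]\bigr)
   -\max_i t_i\Bigr|\le\eps\qquad\text{for all }t_0,\dots,t_n\in I.$$
The same holds with $\min$ in place of $\max$.
\end{Lemma}

\begin{proof}
For $r\ge0$ let
$$U(r)=[a_0+r,\dots,a_n+r],\qquad L(r)=\min_i\,[a_0,\dots,a_i+r,\dots,a_n].$$
These functions are continuous and strictly increasing, and $L(0)=U(0)$.
Fix an integer $m\ge2/\eps$. Going downwards, choose
$\eps=r_m>\dots>r_0>0$ with $U(r_{k-1})<L(r_k)$. Let $\alpha$ and $\gamma$ be
continuous and nondecreasing, with $\alpha(k/m)=r_k$ and
$\gamma(U(r_k))=k/m$.

If $k/m\le\max t_i\le(k+1)/m$, then the bracket lies between $L(r_k)$ and
$U(r_{k+1})$. So $\gamma$ maps it to a number between $(k-1)/m$ and $(k+1)/m$.
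For $\min$, use $\alpha(1-t)$ and $1-\gamma$.
\end{proof}

\begin{Definition}
Let $\beta$ be the following term, where $0\le i,j\le n$:
\begin{gather*}
 z_{ij}=[\varphi_{ij1}(x_1),\dots,\varphi_{ijn}(x_n)],\qquad
 z_i=[g_{i0}(z_{i0}),\dots,g_{in}(z_{in})],\\
 z=[g_0(z_0),\dots,g_n(z_n)],\qquad \beta=g(z).
\end{gather*}
We call $z_{ij}$, $z_i$ and $z$ the \emph{nodes} of $\beta$.
\end{Definition}

\begin{Lemma}\label{lem.cells}
Let $B$ be a neighborhood of a parameter $b$ of $\beta$. Then there is
$\delta>0$ with the following property. If $Q$ is a grid of mesh $<\delta$,
and $f\in C(K)$ satisfies $\|f-\beta(b)\|\le\delta$, then $f$ can be
approximated uniformly on $Q$ by elements of $\beta[B]$.
\end{Lemma}

\begin{proof}
Choose $\rho>0$ so that changes by at most $3\rho$ do not lead out of $B$.

\emph{Step 1.} Let $\delta\le\rho$ be small, and let $Q=S^n$ have mesh
$<\delta$. By \ref{fact.sep} we can make the $\varphi_{ijk}$ constant on the
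components of $S$ in such a way that each $z_{ij}$ separates $Q$. The values
of $g_{i0}(z_{i0})$ on the different cells can now be adjusted independently.
So an arbitrarily small change of $g_{i0}$ makes $z_i$ separate $Q$. In the
same way we change $g_0$ so that $z$ separates $Q$. If $\delta$ is small
enough (depending only on $b$ and $\rho$), then the unary functions and the
value of $\beta$ have all changed by at most $\rho$.

\emph{Step 2.} Write $f=\ell\circ t$, with $\ell$ affine and $t:K\to I$
continuous. Given $\eps>0$, we make three further changes. Their sizes will
tend to $0$ with $\eps$. So for small $\eps$, each node maps the cells of $Q$
to pairwise disjoint compact sets, close to the values it had after step~1.

(a) Take $(n+1)^2$ grids $Q_{ij}$ as in \ref{fact.grids}, so fine that $t$
has oscillation $<\eps$ on their cells. By \ref{fact.sep}, change the
$\varphi_{ijk}$ by at most $\eps$ so that $z_{ij}$ separates the grid
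$Q\cap Q_{ij}$. Then there is a continuous $\gamma_{ij}:\R\to I$ such that
$t_{ij}:=\gamma_{ij}(z_{ij})$ satisfies
$$|t_{ij}-t|\le\eps\quad\text{on }Q\cap Q_{ij}.$$

(b) Fix $i$ and a cell $c$ of $Q$. Let $a_j$ be the value which
$g_{ij}(z_{ij})$ had on $c$ after step~1, and take $\alpha$ from the
$\min$ version of \ref{lem.max}. On the set $z_{ij}[c]$, redefine $g_{ij}$ to
be $a_j+\alpha\circ\gamma_{ij}$. Both the old and the new values on this set
tend to $a_j$ as $\eps\to0$. So by \ref{fact.basic}(1), a small change of
$g_{ij}$ does this for all $c$ at once. On each cell, a continuous function
of $z_i$ now approximates $\min_jt_{ij}$. Since the sets $z_i[c]$ are
disjoint, there is a single continuous $\gamma_i:\R\to I$ such that
$t_i:=\gamma_i(z_i)$ satisfies
$$|t_i-\min_j t_{ij}|\le\eps\quad\text{on }Q.$$

(c) Treat the $g_i$ in the same way, using the $\gamma_i$ and the $\max$
version of \ref{lem.max}. We obtain a continuous $\gamma$ with
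$$|\gamma(z)-\max_i t_i|\le\eps\quad\text{on }Q.$$

At any point of $Q$, at most $n$ entries of the $(n+1)\times(n+1)$ matrix
$(t_{ij})$ differ from $t$ by more than $\eps$. So every row has an entry
within $\eps$ of $t$, and some row has only such entries. Hence
$|\max_i\min_jt_{ij}-t|\le\eps$, and $|\gamma(z)-t|\le3\eps$ on $Q$.

\emph{Step 3.} As $\eps\to0$, the function $\ell(\gamma(z))$ tends to $f$
uniformly on $Q$, and $\|f-g(z)\|\le\delta+\rho+o(1)$. So for small $\eps$ we
have $|\ell\circ\gamma-g|\le3\rho$ on $z[Q]$. By \ref{fact.basic}(1) we may
replace $g$ by $\ell\circ\gamma$ on this set without leaving $B$.
\end{proof}

\begin{Definition}
A \emph{mask} is a function $m:K\times\R\to\R$ of the form
$$m(p,s)=h\bigl(s*\sigma(b)(p)\bigr),$$
where $h\in C(\R)$ and $\sigma$ is as in \ref{lem.step}. Its parameter is
$(h,b)$.
\end{Definition}

\begin{Lemma}\label{lem.mask}
Let $u\in C(K)$, and let $B$ be a nonempty open set of parameters of masks.
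Then all sufficiently small $\delta>0$ have the following property.

Let $Q$ be a grid of mesh $<\delta$, each of whose cells is declared to be
``transparent'' or ``opaque''. Then there is a mask $m$ with parameter in $B$
such that on the interval $\{s:|s-u(p)|\le\delta\}$ the function $m(p,\cdot)$ is
\begin{itemize}
\item strictly increasing, if $p$ lies in a transparent cell;
\item constant, if $p$ lies in an opaque cell.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $B=B'\times B''$. Pick $b\in B''$, let $v=\sigma(b)$, and let
$\delta_1$ be the number which \ref{lem.step} gives for $b$ and $B''$. Choose
$d>0$ with
$$u*(v+\delta_1)-u*v\ge d\quad\text{on }K,$$
and a compact interval $J$ containing the ranges of $u*v$ and
$u*(v+\delta_1)$.

Modify an element of $B'$ slightly near finitely many points. This gives
$h\in B'$ and $r>0$ such that each subinterval of $J$ of length $d$ contains
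points $y$ of both of the following kinds: $h$ is strictly increasing on the
$r$-neighborhood of $y$, or $h$ is constant there.

By uniform continuity, every small $\delta\le\delta_1$ satisfies
$|s*a-u(p')*a|<r$ whenever $p,p'\in K$ differ by less than $\delta$ in each
coordinate, $|s-u(p)|\le\delta$ and $|a|\le\|v\|+\delta_1$.

Now let $Q$ be given. In each cell $c$ pick a point $p_c$. By the choice of
$d$ there is $a_c$ between $v(p_c)$ and $v(p_c)+\delta_1$ such that
$u(p_c)*a_c$ is a point of the first kind if $c$ is transparent, and of the
second kind if $c$ is opaque. Take $b'\in B''$ from \ref{lem.step}. The
parameter $(h,b')$ is as required.
\end{proof}

\subsection*{Proof of lemma \ref{lem.main}}
The term consists of $\beta$ followed by $n+1$ masks, all with their own unary
symbols:
$$ \Psi(p)=m_0\bigl(p,\,m_1(p,\dots m_n(p,\beta(p))\dots)\bigr).$$
Let $B=B_0\times\dots\times B_n\times B_\beta$ be a nonempty open set of
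parameters, and fix an element of $B$. For this element, let $u_j\in C(K)$ be
the function which is fed into $m_j$. In particular, $u_n$ is the value of
$\beta$. All shrinking below is around this element.

\emph{Choice of $\delta$.} We choose $\delta_0,\dots,\delta_n$ in this order,
writing $J_j(p)=\{s:|s-u_j(p)|\le\delta_j\}$. At stage $j$ we first shrink
$B_j$, and then take $\delta_j$ so small that:
\begin{enumerate}
\item[(i)] if $j>0$, then for each mask $m$ with parameter in $B_j$ and each
$p\in K$, the function $m(p,\cdot)$ maps $J_j(p)$ into $J_{j-1}(p)$;
\item[(ii)] the conclusion of \ref{lem.mask} holds for $u_j,B_j,\delta_j$.
\end{enumerate}
Next we shrink $B_\beta$ so that
\begin{enumerate}
\item[(iii)] $\|\beta(b')-u_n\|\le\delta_n$ for all $b'\in B_\beta$.
\end{enumerate}
Finally, let $\delta\le\min_j\delta_j$ be as in \ref{lem.cells} for $B_\beta$.

\emph{Choice of the masks.} Let $Q=S^n$ be a grid of mesh $<\delta$. Enlarge
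the components of $S$ to disjoint closed intervals which are neighborhoods of
them in $I$ and are still shorter than $\delta$. This gives a grid
$Q^+=(S^+)^n$. There are grids $Q_j=S_j^n$ ($0\le j\le n$) of mesh $<\delta$
such that
\begin{itemize}
\item $S\subseteq S_j$, and each component of $S_j$ which meets $S$ is
contained in $S^+$;
\item the sets $I\setminus S_j$ are pairwise disjoint.
\end{itemize}
[Proceed as in \ref{fact.grids}, with finite subsets of $I\setminus S$ each of
which meets every component of $S^+\setminus S$.]

Declare a cell of $Q_j$ transparent iff it meets $Q$. Then all transparent
cells lie in $Q^+$. Choose $m_j$ by (ii), and for $s\in J_n(p)$ let
$$M(p,s)=m_0(p,\,m_1(p,\dots m_n(p,s)\dots)).$$
By (i), the argument of $m_j$ lies in $J_j(p)$. If $p\in Q$, then $p$ is in a
transparent cell of every $Q_j$, so $M(p,\cdot)$ is strictly increasing.

{\bf The key case is $p\notin Q^+$.} Since $p$ has only $n$ coordinates, it
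belongs to one of the $n+1$ grids $Q_j$. Its cell there is opaque. Hence
$M(p,\cdot)$ is constant on $J_n(p)$.

\emph{Flexibility.} Put $\eta=\delta$ and $\Theta(p,t)=M(p,u_n(p)+t)$. We have
just verified \ref{def.flex}(1). Let $t:K\to[0,\eta]$ be continuous. By
\ref{lem.cells} there are $b_k\in B_\beta$ such that $\beta(b_k)\to u_n+t$
uniformly on $Q^+$. The functions $p\mapsto M(p,\beta(b_k)(p))$ belong to
$\Psi[B]$. On $Q^+$ they converge uniformly to $\Theta(p,t(p))$. Outside $Q^+$
they are equal to $\Theta(p,t(p))$, by (iii) and the key case. This proves
\ref{def.flex}(2). \qed

\section{Homeomorphisms suffice}\label{sec.homeo}

In this section $n=1$. Let $P$ be the Polish space of triples
$(\varphi,\psi,h)\in C(I)\times C(I)\times C(\R)$ with $\varphi,h$
nondecreasing and $\psi$ nonincreasing. The triples of strictly monotone
functions form a dense $G_\delta$ set $P_0\subseteq P$.

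\begin{Lemma}\label{lem.homeo}
The family $\Psi(\varphi,\psi,h)(x)=h(\varphi(x)*\psi(x))$ is flexible.
\end{Lemma}

\begin{proof}
Let $B$ be open, and let $(\varphi,\psi,h)\in B$. Given a grid $S\subseteq I$
of sufficiently small mesh, we can arrange the following without leaving $B$.
The functions $\varphi,\psi$ are constant near each component of $S$, and $I$
is divided into finitely many intervals (``pieces''), on each of which one of
them is constant and the other is affine.

On each piece, $z=\varphi*\psi$ is constant, or strictly increasing (when
$\varphi$ moves), or strictly decreasing (when $\psi$ moves). The set $L=z[S]$
is finite, and $Z=z^{-1}[L]$ has finitely many components. Letting $\varphi$
and $\psi$ pause briefly at each isolated point of $Z$, we may assume that $Z$
is a union of pieces. Note that $S$ lies in the interior of $Z$. For $\eps>0$
let
$$h_\eps(y)=h(y)+\eta\sum_{l\in L}
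   \min\Bigl(1,\max\Bigl(0,\frac{y-l}{\eps}\Bigr)\Bigr).$$
These functions are nondecreasing. We fix $\eta>0$ so small that
$(\varphi',\psi',h_\eps)\in B$ for all $\eps$, whenever this triple is in $P$
and $\varphi',\psi'$ are within $\eta$ of $\varphi,\psi$.

Call a continuous $t:Z\to I$ \emph{admissible} if at each boundary point of
$Z$ in $I$ it has the value $1$ or $0$, according as $z$ is larger or smaller
just outside $Z$ than at this point. For admissible $t$ let
$$ u_t(x)=h(z(x))+\eta\cdot|\{l\in L:l<z(x)\}|+
 \begin{cases}\eta\, t(x)&\text{if }x\in Z,\\ 0&\text{otherwise.}\end{cases}$$
This function is continuous. We claim that it lies in the closure of
$\Psi[B]$.

We may assume that $t$ is piecewise affine, and after refining the division,
that it is affine on each piece in $Z$. For $\eps$ smaller than the distances
between the points of $L$, define
$$ z_\eps(x)=\begin{cases}
 z(x)+\eps t(x)&\text{if }x\in Z,\\
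 l+\eps&\text{if $l<z(x)\le l+\eps$ for some $l\in L$},\\
 z(x)&\text{otherwise.}\end{cases}$$
By admissibility $z_\eps$ is continuous. It is weakly monotone on each piece,
in the same direction as $z$ if $z$ is not constant there. Moreover
$\|z_\eps-z\|\le\eps$ and $h_\eps(z_\eps)-h(z_\eps)=u_t-h(z)$. So
$h_\eps(z_\eps)\to u_t$ uniformly.

It remains to solve $\varphi_\eps*\psi_\eps=z_\eps$. Start with
$\psi_\eps(0)=\psi(0)$, solve for $\varphi_\eps(0)$, and go through the pieces
from left to right. If $\psi$ is constant and $z_\eps$ is nondecreasing on a
piece, keep $\psi_\eps$ constant and solve for $\varphi_\eps$. Otherwise
$\varphi$ is constant and $z_\eps$ is nonincreasing there; then keep
$\varphi_\eps$ constant and solve for $\psi_\eps$. By \ref{fact.basic}(2) and
induction over the pieces, the solutions exist for small $\eps$ and converge
uniformly to $\varphi,\psi$. They are monotone in the required directions.
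This proves the claim.

Now fix an admissible $t_0$ which vanishes on $S$, and put
$\Theta(x,s)=u_{t_0}(x)+s$. If $v:I\to[0,\eta]$ is continuous and vanishes
outside $S$, then $t=t_0+v/\eta$ is admissible, and
$u_t(x)=\Theta(x,v(x))$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.main}}
By \ref{lem.homeo} and \ref{lem.use}, one fixed term in $*$ and strictly
monotone continuous functions represents every element of $C(I)$. After an
affine substitution, the same holds on any compact interval. Each of these
strictly monotone functions is evaluated only on a compact interval, so it can
be replaced by a homeomorphism of $\R$.

Represent $f$ as in \ref{concl.weak}. Here too, each unary function is
evaluated only on a compact interval. Replace each of them by a copy of the
term just found. \qed

\section{Densely unary clones}\label{sec.dense}

\begin{Example}\label{ex.monotone}
Let $F\in\oo2$, and suppose that each section $F(\cdot,y)$ and $F(x,\cdot)$ is
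monotone on some subinterval of every interval. Then $F$ is densely monotone.

Indeed, let $A\times B$ be a rectangle. For each rational interval
$J\subseteq A$ and each direction, consider the closed set of those $y\in B$
for which $F(\cdot,y)$ is monotone on $J$ in this direction. By Baire's
theorem one of these sets contains an interval. Now repeat with the variables
interchanged.
\end{Example}

\begin{Fact}\label{fact.T}
$\oo1\cup T\subseteq\Pol T\ne\O$.
\end{Fact}

\begin{proof}
Clearly $\oo1\subseteq\Pol T$, and $(x+y)/2\notin\Pol T$ by \ref{fact.pol}.
Let $F,u,v\in T$. Inside a given rectangle find a rectangle $R$ on which $u$
and $v$ are unary. If both are functions of the same variable, so is $F(u,v)$.
Otherwise $(u,v)$ maps $R$ onto a rectangle, which contains an open rectangle
on which $F$ is unary. The preimage of the latter contains a subrectangle of
$R$, and $F(u,v)$ is unary there.
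\end{proof}

The next lemma turns weak monotonicity into strict monotonicity.

\begin{Lemma}\label{lem.strict}
Let $F:\R^2\to\R$ be continuous, nondecreasing in each variable, and nowhere
unary. Then for some increasing homeomorphism $h$ of $\R$, the operation
$$ x*y:=F\bigl(h(F(x,y)),\ h(F(h(x),h(y)))\bigr)$$
is strictly increasing in each variable.
\end{Lemma}

\begin{proof}
Call a horizontal or vertical segment \emph{flat} if $F$ is constant on it.
Let $N$ be the set of all $c$ such that some flat segment lies on the line
$x=c$ or $y=c$, or $F$ has the value $c$ on some flat segment.

We show that $N$ is meager. Fix a rational interval $J$, and let $Y$ be the
set of $y$ for which $J\times\{y\}$ is flat, say with value $k(y)$. The set
$Y$ is closed, and it is nowhere dense since $F$ is nowhere unary. So between
any two points of $Y$ there is a gap $(d_1,d_2)$ of $Y$. We have
$k(d_1)<k(d_2)$, as $F$ is not constant on $J\times[d_1,d_2]$. Since $k$ is
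nondecreasing, it omits the values in between. Hence the $\sigma$-compact set
$k[Y]$ has empty interior. Vertical segments are treated in the same way.

By fact \ref{fact.move}, choose $h$ with $h[N]\cap N=\emptyset$. Fix $y$, and
let $u(x)=h(F(x,y))$ and $v(x)=h(F(h(x),h(y)))$. One of $y,h(y)$ is not in
$N$, so one of the nondecreasing functions $u,v$ is strictly increasing.

Suppose that $F(u,v)$ is constant on a compact interval. If neither $u$ nor
$v$ is constant there, then by monotonicity $F$ is constant on a rectangle,
which is impossible. So one of them has a constant value $c$, and $c\in h[N]$.
The other one is strictly increasing, which gives a flat segment on a line
with coordinate $c$. Thus $c\in N$, a contradiction. The second variable is
symmetric.
\end{proof}

\begin{Lemma}\label{lem.fb}
For each $b\in\oo2$ there is $f_b\in\oo3$ such that:
\begin{enumerate}
\item $f_b(x,y,b(x,y))=(x+y)/2$.
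\item If $u,v,w\in\oo2$ and $R$ is a rectangle, then either $w=b(u,v)$ on $R$,
or on some subrectangle $f_b(u,v,w)$ equals $g(u)$, $g(v)$ or $g(w)$ for some
$g\in\oo1$.
\item If $b$ is nowhere unary, then $f_b\in\Pol T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Gamma\subseteq I^3$ be the graph of $b$, and let $a(x,y,z)=(x+y)/2$.
From a Whitney decomposition of $\R^3\setminus\Gamma$ we get closed cubes
$A_k$ which meet $I^3$ and cover $I^3\setminus\Gamma$, and slightly larger
concentric cubes $A_k'$. The $A_k'$ are locally finite outside $\Gamma$, and
their diameters are at most a constant multiple of their distances from
$\Gamma$. Pick $q_k\in A_k\cap I^3$. Let $\chi_k$ be a minimum of three
$I$-valued continuous functions of one variable each, equal to $1$ on $A_k$
and to $0$ outside $A_k'$. Put
$$f_b=a\ \text{ on }\Gamma,\qquad
  f_b=\max_k\min(a(q_k),\chi_k)\ \text{ on }I^3\setminus\Gamma.$$
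Then $|f_b(q)-a(q)|=O(\operatorname{dist}(q,\Gamma))$, so $f_b$ is continuous
and (1) holds.

Near a point outside $\Gamma$, the function $f_b$ is a max--min combination of
finitely many functions of one variable. Among finitely many closed sets
covering a rectangle, one contains a rectangle. This gives (2).

For (3), let $u,v,w$ be unary on $R$. By (2) we may assume $w=b(u,v)$ on $R$.
If $u,v$ were nonconstant functions of different variables, then $b$ would be
unary on $u[R]\times v[R]$. So they are functions of the same variable, and so
is $f_b(u,v,w)=(u+v)/2$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.crit}}
(1) If $\F\subseteq T$, then $\F$ is incomplete by \ref{fact.T}. Otherwise
some $F_0\in\F$ is monotone and nowhere unary on a rectangle. Let $e_1,e_2$ be
homeomorphisms from $\R$ onto the interiors of its sides, oriented so that
$F(x,y)=F_0(e_1(x),e_2(y))$ is nondecreasing. By \ref{lem.strict} and
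\ref{concl.weak}, every $f\in\O$ is given by a term in $F$ and elements of
$C(\R)$. By induction, each such term has the form $g(w)$ on $I^n$, with
$w\in cl(F_0)$ and $g\in C(I)$. Since $f$ has values in $I$, we may truncate
the last $g$ to an element of $\oo1$. So $f\in cl(F_0)$.

(2) Let $f\notin\Pol T$. Since $T\subseteq\Pol T$, the clone generated by $f$
and $\Pol T$ contains a binary function $b\notin T$. After rescaling the
variables, $b$ is nowhere unary. By \ref{lem.fb} the clone contains $(x+y)/2$,
which is complete by (1). \qed

\section{Operations which are nowhere monotone}\label{sec.wild}

\begin{Definition}
A continuous function $k$ on an interval is \emph{light} if it is constant on
no subinterval. Let $H_1$ be the set of those $u\in\oo2$ which on no rectangle
have the form $k(x+y)$ with $k$ light. Define $H_2$ in the same way, with
``strictly monotone'' in place of ``light''.
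\end{Definition}

Both sets contain the projections and omit $(x+y)/2$. So $\Pol H_1$ and
$\Pol H_2$ are proper clones.

\begin{Lemma}\label{lem.unary}
Let $g\in\oo1$ and $u\in\oo2$, and suppose that $g(u)=k(x+y)$ on a rectangle
$R$, with $k$ light. Then $u=k'(x+y)$ on $R$ for a continuous $k'$ with
$g\circ k'=k$. Consequently $\oo1\subseteq\Pol H_1\cap\Pol H_2$.
\end{Lemma}

\begin{proof}
Only countably many fibers of $g$ contain an interval. Since $k$ is light,
the set of those $s$ for which $g^{-1}(k(s))$ contains an interval is meager.
For all other $s$, the function $u$ is constant on the segment $x+y=s$ of $R$.
By continuity this holds for all $s$, which defines $k'$. Clearly $k'$ is
light, and it is strictly monotone if $k$ is.
\end{proof}

Fix a function $\gamma\in\oo1$ which is monotone on no interval, and let
$b_2(x,y)=\gamma((x+y)/2)$. This function is nowhere unary.

\begin{Lemma}\label{lem.examples}
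\begin{enumerate}
\item If no fiber of $b_1\in\oo2$ contains an arc, then $b_1$ is nowhere unary
and $b_1\in\Pol H_1$.
\item $b_2\in\Pol H_2$.
\item $f_{b_2}\in\Pol H_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first assertion is clear. Suppose that $b_1(u,v)=k(x+y)$ on a
rectangle, with $k$ light. Then $(u,v)$ maps each segment $x+y=s$ to a path in
a fiber of $b_1$, hence to a point. So $u=k_1(x+y)$ and $v=k_2(x+y)$. Either
$k_1$ is light, or it is constant on an interval, and then $k_2$ is light on
this interval. So $u\notin H_1$ or $v\notin H_1$.

(2) In fact $\gamma(w)\in H_2$ for all $w\in\oo2$. Otherwise \ref{lem.unary}
gives a continuous $k'$ such that $\gamma\circ k'$ is injective. Then $\gamma$
is monotone on the range of $k'$, which is an interval.

(3) Let $u,v,w\in H_1$, and suppose that $f_{b_2}(u,v,w)=k(x+y)$ on $R$, with
$k$ light. Lemma \ref{lem.unary} excludes the second alternative of
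\ref{lem.fb}(2). So $w=b_2(u,v)=\gamma(k(x+y))$ on $R$. But $\gamma\circ k$ is
light, contradicting $w\in H_1$.
\end{proof}

\subsection*{Proof of theorem \ref{thm.three}}
By fact \ref{fact.bing}, comeager many $b_1\in\oo2$ are as in
\ref{lem.examples}(1). They all lie in the proper clone
$\Pol H_1\supseteq\oo1$, which proves the first assertion.

Fix one such $b_1$. We have
$$ f_{b_1},f_{b_2}\in\Pol T,\qquad b_1,f_{b_2}\in\Pol H_1,\qquad
   b_2\in\Pol H_2 .$$
So any two of these three clones together generate $(x+y)/2$, and hence $\O$.
A clone above $\oo1$ is proper iff it omits $(x+y)/2$, so by Zorn's lemma each
of the three extends to a precomplete clone. These extensions are pairwise
distinct. \qed

\section{Appendix: facts about category}

\begin{Fact}\label{fact.image}
Let $\Phi:P\to Y$ be a continuous map of nonempty Polish spaces under which
every nonempty open set has a somewhere dense image. If $P_0\subseteq P$ is a
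dense $G_\delta$, then $\Phi[P_0]$ is comeager in a nonempty open set.
\end{Fact}

\begin{proof}
The preimage of a closed nowhere dense set is closed and has empty interior.
So $\Phi[P_0]$ is not meager, by Baire's theorem. It is analytic, and analytic
sets have the Baire property \cite[21.6]{Ke}.
\end{proof}

\begin{Fact}\label{fact.move}
For every meager $N\subseteq\R$ there is an increasing homeomorphism $h$ of
$\R$ with $h[N]\cap N=\emptyset$.
\end{Fact}

\begin{proof}
Identify $\R$ with $(0,1)$, and work in the Polish group of increasing
homeomorphisms of $I$. For compact nowhere dense $A,B\subseteq(0,1)$, the
condition $h[A]\cap B=\emptyset$ is open. It is also dense: cover $h[A]$ by
finitely many short disjoint intervals, and squeeze each of them into a gap of
$B$ which it meets. Now apply Baire's theorem.
\end{proof}

The last fact is used only in section \ref{sec.wild}. It is due to
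Krasinkiewicz \cite{Kr} and Levin \cite{Le}.

\begin{Fact}\label{fact.bing}
Let $X$ be a compact metric space. For comeager many continuous $f:X\to I$,
every continuum contained in a fiber of $f$ is hereditarily indecomposable.
In particular, no fiber of such an $f$ contains an arc.
\end{Fact}

\begin{thebibliography}{99}

\bibitem{Ac} J.~Acz\'el, \emph{Lectures on functional equations and their
applications}, Academic Press, 1966.

\bibitem{Ar} V.~I.~Arnold, On functions of three variables,
\emph{Dokl. Akad. Nauk SSSR} 114 (1957), 679--681.

\bibitem{Ba} N.~Bari, M\'emoire sur la repr\'esentation finie des fonctions
continues, \emph{Math. Ann.} 103 (1930), 185--248 and 598--653.

\bibitem{FG} Z.~Feng and P.~Gartside, On Hilbert's 13th problem,
arXiv:0909.4561.

\bibitem{Ga} G.~P.~Gavrilov, On functional completeness in countably-valued
logic, \emph{Problemy Kibernet.} 15 (1965), 5--64.

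\bibitem{GP} M.~Goldstern and M.~Pinsker, A survey of clones on infinite sets,
\emph{Algebra Universalis} 59 (2008), 365--403.

\bibitem{GS} M.~Goldstern and S.~Shelah, Clones on regular cardinals,
\emph{Fund. Math.} 173 (2002), 1--20.

\bibitem{He} T.~Hedberg, The Kolmogorov superposition theorem, appendix to
H.~S.~Shapiro, \emph{Topics in approximation theory}, Lecture Notes in
Math.~187, Springer, 1971.

\bibitem{Ka} J.-P.~Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov,
\emph{J. Approx. Theory} 13 (1975), 229--234.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{Ko} A.~N.~Kolmogorov, On the representation of continuous functions
of many variables by superposition of continuous functions of one variable and
addition, \emph{Dokl. Akad. Nauk SSSR} 114 (1957), 953--956.

\bibitem{Kr} J.~Krasinkiewicz, On mappings with hereditarily indecomposable
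fibers, \emph{Bull. Polish Acad. Sci. Math.} 44 (1996), 147--156.

\bibitem{La} M.~Laczkovich, A superposition theorem of Kolmogorov type for
bounded continuous functions, arXiv:2104.13696.

\bibitem{Le} M.~Levin, Bing maps and finite-dimensional maps,
\emph{Fund. Math.} 151 (1996), 47--52.

\bibitem{MN} A.~Mal'tsev and B.~S.~Nurutdinov, Iterative algebras of
continuous functions, \emph{Dokl. Akad. Nauk SSSR} 224 (1975), 532--535.

\bibitem{Mo} S.~A.~Morris, Hilbert 13: Are there any genuine continuous
multivariate real-valued functions?, \emph{Bull. Amer. Math. Soc.} 58 (2021),
107--118.

\bibitem{Os} P.~A.~Ostrand, Dimension of metric spaces and Hilbert's
problem~13, \emph{Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{Pe} B.~J.~Pettis, On continuity and openness of homomorphisms in
topological groups, \emph{Ann. of Math.} 52 (1950), 293--308.

\bibitem{Sa} A.~Salomaa, Some completeness criteria for sets of functions over
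a finite domain~I, \emph{Ann. Univ. Turku. Ser. A~I} 53 (1962).

\bibitem{ST} J.~Sichler and V.~Trnkov\'a, Clones in topology and algebra,
\emph{Acta Math. Univ. Comenianae} 66 (1997), 243--260.

\bibitem{Sl} J.~S\l upecki, A criterion of fullness of many-valued systems of
propositional logic, \emph{Studia Logica} 30 (1972), 153--157 (Polish original
1939).

\bibitem{St} Y.~Sternfeld, Dimension, superposition of functions and
separation of points, in compact metric spaces, \emph{Israel J. Math.} 50
(1985), 13--53.

\end{thebibliography}

\end{document}
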